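\documentclass{elsart}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{On the longest possible delay of black hole evaporation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that a suitable initial state of a massless scalar field with mean energy $E$ postpones the radiation of a black hole formed by collapse for the time $\kappa^{-1}\ln(1+E/\kappa)$, where $\kappa$ is the surface gravity. Up to an additive constant, no state postpones it for longer. The result holds for Schwarzschild and subextremal Kerr black holes, with no symmetry assumed inside the collapsing body, and for any detector of finite bandwidth and angular resolution.
\end{abstract}

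\end{frontmatter}

\section{Introduction}

In the article \cite{Bel} Belinski argued that a Schwarzschild black hole formed by collapse does not radiate. In his view the flux found by Hawking \cite{Haw} comes from an initial state with infinite energy stored along the last ray, whereas a regular initial state leaves the hole dark. This raises a definite question: how dark can the hole be made by the choice of the initial state, and at what cost in energy?

For a state fixed in advance much is known, and it contradicts the claim of \cite{Bel}. Finitely many initial particles do not change the late time emission \cite{Wald}. Fredenhagen and Haag \cite{FH} derived the flux from the short distance form of the two-point function. Their method has recently been extended to the whole late time state, assuming the Hadamard property and decay of correlations \cite{GMS}. There are rigorous proofs for specified initial states \cite{Bach,Haf}, some with a rate of convergence \cite{Dro,Alf}, and the relaxation of the vacuum after the collapse of a null shell has been computed \cite{SZAF}. None of these results says how long one must wait for the radiation when only the energy of the state is known.\footnote{The closest earlier considerations known to me are two order of magnitude estimates. Jacobson \cite{Jac} observed that a change in the flux requires excitations of very high energy in the freely falling frame. Bousso, Shahbazi-Moghaddam and Toma\v{s}evi\'c \cite{BST} described Boulware-like states of an eternal black hole, cut off near the horizon, whose negative energy falls in within a scrambling time. The dark states of section 4 rest on the same physical idea.}

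Here this problem is solved. Let $R_H$ be the counting rate which Hawking's formula predicts for a distant detector. Let ${\mathcal N}(u)$ be the mean number of counts between the retarded times $0$ and $u$. We shall prove that
\begin{equation}
\label{main}
\inf_{\ev{H}\le E}{\mathcal N}(u)=R_H\max(u-u_E,0)+O(1)\,,\qquad
u_E=\frac1\kappa\ln\Big(1+\frac E\kappa\Big)\,,
\end{equation}
where the remainder is bounded independently of both $E$ and $u$. The infimum is over all density matrices with mean initial energy at most $E$. They need not be Gaussian, Hadamard or clustering. The rate $R_H$ includes the greybody factors and, for a rotating hole, the superradiant modes.

Section 3 shows that the quanta observed at time $u$ are created from initial frequencies of order $\kappa e^{\kappa u}$, and controls the tails of this distribution. Section 4 shows that an uncertainty relation then forces every state to radiate after the time $u_E$. It also constructs a state which stays dark until that time. Thus the relation between energy and radiation is the reverse of the one proposed in \cite{Bel}. The state of zero energy radiates, and permanent darkness requires infinite energy.

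The test field approximation requires $E$ to be smaller than the mass of the hole. For a Schwarzschild hole of radius $r_g$, Eq.~(\ref{main}) then limits the delay to $\kappa^{-1}[\ln(r_g^2/\ell_P^2)+O(1)]$, where $\ell_P$ is the Planck length. This is the scrambling time \cite{SS}. The back-reaction is neglected throughout, and the bounded remainder in (\ref{main}), which depends on the collapse and on the detector, is not computed.

\section{The model}

We put $\hbar=c=1$. Let $t,r,\theta,\varphi$ be the Boyer--Lindquist coordinates of the Kerr metric with $|a|<M$, and let
\begin{equation}
\Delta=r^2-2Mr+a^2=(r-r_+)(r-r_-)\,,\quad
\kappa=\frac{r_+-r_-}{2(r_+^2+a^2)}\,,\quad \Omega=\frac{a}{r_+^2+a^2}\,.
\end{equation}
From now on the unit of length is chosen so that $\kappa=1$. With $dr_*/dr=(r^2+a^2)/\Delta$, define
\begin{equation}
u=t-r_*\,,\qquad v=t+r_*\,,\qquad U=-e^{-u}\,,\qquad \varphi_+=\varphi-\Omega t\,.
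\end{equation}
The coordinates $U$, $v$ and $y=(\theta,\varphi_+)$ are regular across the future horizon $U=0$, whose area element is $dS=(r_+^2+a^2)\sin\theta\,d\theta\,d\varphi_+$. Fix a function $\tau=t+h(r)$ with spacelike level surfaces, such that $\tau-v$ is smooth at the horizon and $\tau=t$ beyond some large radius $r_0$.

The spacetime of the collapse is any smooth globally hyperbolic spacetime with the following two properties.

(i) In the region $\{t<t_0\}\cup\{r>r_0\}$, where $t_0<0$, it coincides with the spacetime of an eternally stationary body. The latter is $\mathbb R\times\mathbb R^3$ with a timelike Killing field $\partial_t$ and spacelike slices $t={\rm const}$, and its metric is that of Kerr for $r>r_0$. The slices with $t<t_0$ are Cauchy surfaces of both spacetimes.

(ii) The Kerr region extends to $\tau>-1$, $r>r_1$, where $r_-<r_1<r_+$. Its slice $\tau=0$ is a part of a smooth spacelike Cauchy surface $\Sigma$.

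No symmetry and no field equation is imposed on the metric inside the collapsing body.

The field obeys $\Box\Phi=0$. The scalar product on a surface with future unit normal $n$ is
\begin{equation}
(z,w)=i\int(\bar z\,\nabla_nw-w\,\nabla_n\bar z)\,d\Sigma\,.
\end{equation}
Before the collapse the field is quantized in the usual way for a stationary spacetime \cite{Kay}. Its ground state $\ket0$ plays the role of the Minkowski vacuum in \cite{Bel}. We denote the one-particle Hamiltonian by $\omega>0$ and its second quantization by $H$. The operator $\hat a(A)$ annihilates a particle with the wave function $A$. An initial state of energy at most $E$ is a density matrix in this Fock space with $\ev H\le E$.

The modes of the particles escaping to infinity are
\begin{equation}
f_\mu=\frac{e^{-i\mu t+im\varphi}S_{\ell m}(a\mu,\theta)\,\psi_\mu(r_*)}{\sqrt{4\pi\mu(r^2+a^2)}}\,,\qquad\mu>0\,,
\end{equation}
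where $S_{\ell m}e^{im\varphi}$ are normalized spheroidal harmonics and
\begin{equation}
\label{asym}
\psi_\mu\sim\begin{cases}
e^{i\mu r_*}+{\mathcal R}\,e^{-i\mu r_*}\,,& r_*\to+\infty\,,\\
{\mathcal T}\,e^{i\tilde\mu r_*}\,,& r_*\to-\infty\,,
\end{cases}
\qquad \tilde\mu=\mu-m\Omega\,.
\end{equation}
They vanish inside the hole. Constancy of the Wronskian gives $\mu(1-|{\mathcal R}|^2)=\tilde\mu|{\mathcal T}|^2$.

The normalization (\ref{asym}) is possible by the mode stability theorem \cite{Whi,SR}: for real $\mu\ne0$ no nonzero radial solution is purely ingoing at the horizon and purely outgoing at infinity. Hence $\psi_\mu$, ${\mathcal R}$ and ${\mathcal T}$ are smooth in $\mu>0$. We also use two standard properties of the radial equation, both uniform for $\mu$ in compact subsets of $(0,\infty)$. At its regular singular point $r=r_+$ the function $e^{-i\tilde\mu r_*}\psi_\mu$ is smooth in $r$ and $\mu$. At infinity the asymptotic expansions in $1/r$ can be differentiated with respect to $r$ and $\mu$.

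The detector responds to a finite set of channels $(\ell,m)$. In each channel it has a real smooth spectral response $\rho(\mu)$ with compact support in $(0,\infty)$. Let $b(\mu)=(f_\mu,\Phi)$ be the annihilation operators of the outgoing particles. The amplitude detected at the retarded time $s$ is
\begin{equation}
\label{bs}
b_s=\int\frac{d\mu}{\sqrt{2\pi}}\,\rho(\mu)e^{-i\mu s}b(\mu)=(Y_s,\Phi)_\Sigma\,,\qquad
Y_s=\int\frac{d\mu}{\sqrt{2\pi}}\,\rho(\mu)e^{i\mu s}f_\mu\,.
\end{equation}
The commutator $q=[b_s,b_s^\dagger]=\int\rho^2d\mu/2\pi$ does not depend on $s$. The counting rate \cite{Gla} and its Hawking value are
\begin{equation}
\label{rates}
R(s)=\sum_{\ell,m}\ev{b_s^\dagger b_s}\,,\qquad
R_H=\sum_{\ell,m}\int\frac{d\mu}{2\pi}\,\rho(\mu)^2\,\frac{1-|{\mathcal R}|^2}{e^{2\pi\tilde\mu}-1}\,,
\end{equation}
and ${\mathcal N}(u)=\int_0^uR(s)\,ds$. If a factor $\mu$ is included in $\rho^2$, then $R$ is the detected power.

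The symbol $\eps(x)$ will denote any quantity bounded by $C_N(1+|x|)^{-N}$ for every $N$. All constants depend only on the spacetime and on the detector, never on $E$ or on the state. Our two assertions are as follows. First, \emph{every} initial state of energy at most $E$ satisfies
\begin{equation}
\label{lower}
R(s)\ge R_H-\eps(s-u_E)\,,\qquad s\ge u_E\,.
\end{equation}
Second, for each $E\ge0$ there \emph{exists} an initial state of energy at most $E$ for which
\begin{equation}
\label{upper}
R(s)=R_H\,\Theta(s-u_E)+\eps(s)+\eps(s-u_E)\,,\qquad s\ge0\,,
\end{equation}
where $\Theta$ is the step function. Since $R\ge0$ and $\eps$ is integrable, integration of (\ref{lower}) and (\ref{upper}) gives (\ref{main}).

\section{Wave packet analysis}

In this section we consider one channel, and $R_H$ denotes its term in (\ref{rates}). An operator linear in the field has the form $X=\hat a(A)+\hat a^\dagger(B)$. Put
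\begin{equation}
\|X\|_\sigma^2=\|\omega^\sigma A\|^2+\|\omega^\sigma B\|^2\,,\qquad \|X\|=\|X\|_0\,.
\end{equation}
Remainders in operator equations will be measured in the norm $\|\cdot\|$. Let $\Pi_\gamma X$ be the operator obtained by projecting $A$ and $B$ onto the frequencies $\omega\le e^\gamma$. The definitions give
\begin{equation}
\label{elem}
\begin{gathered}
\|X\ket0\|=\|B\|\le\|X\|\,,\qquad |[X,X']|\le\|X\|\,\|X'\|\,,\qquad \|X\|^2\le\|X\|_{1/2}\|X\|_{-1/2}\,,\\
\|\Pi_\gamma X\|\le e^{\gamma/2}\|X\|_{-1/2}\,,\qquad \|(1-\Pi_\gamma)X\|\le e^{-\gamma/2}\|X\|_{1/2}\,.
\end{gathered}
\end{equation}

Write $b_s=\hat a(A_s)+\hat a^\dagger(B_s)$. We shall show that for $s\ge0$
\begin{align}
\|B_s\|&=R_H^{1/2}+\eps(s)\,,\label{Pa}\\
\Pi_\gamma b_s&=\Pi_\gamma\hat a(F_s)+\eps(s-\gamma)\,, &&0\le\gamma\le s\,,\label{Pb}\\
(1-\Pi_\gamma)b_s&=\eps(\gamma-s)\,, &&\gamma\ge s\,.\label{Pc}
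\end{align}
Here the vector $F_s$ contains only frequencies below a fixed value $e^{\gamma_0}\ge1$. Eq.~(\ref{Pa}) is Hawking's formula for the ground state, with a remainder. It implies that $\|b_s\|^2=q+2\|B_s\|^2$ is bounded for $s\ge0$. We shall also see that $\|b_s\|$ grows at most polynomially for $s<0$.

Let us first relate the norms to classical quantities. If $X=(z,\Phi)$ for a solution $z$, then $\|X\|_{1/2}^2={\mathcal E}(z)$, where ${\mathcal E}(z)=(z,i\partial_tz)$ is the Killing energy of $z$ before the collapse. By duality,
\begin{equation}
\label{dual}
\|X\|_{-1/2}=\sup\{|(z,w)|:\ \Box w=0,\ {\mathcal E}(w)=1\}\,.
\end{equation}
Since $\partial_t$ is timelike, ${\mathcal E}(w)$ is equivalent to the squared $L^2$ norm of the first derivatives of $w$ on an initial slice. By Hardy's inequality in three dimensions it also controls the $L^2$ norm of $w/(1+r)$.

Now apply the ordinary energy estimate between an initial slice and $\Sigma$. It has three consequences. For Cauchy data supported in a fixed compact part of $\Sigma$, both norms $\|X\|_{\pm1/2}$ are bounded by a constant times the $H^1\times L^2$ norm of the data. The solutions $w$ in (\ref{dual}) have bounded $H^1\times L^2$ data on that part of $\Sigma$. Finally, $\|\int\Phi F\,d{\rm vol}\|\le C\|F\|_{L^2}$ for $F$ supported in a fixed compact region of spacetime.

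Following Fredenhagen and Haag \cite{FH}, we split the packet $Y_s$ into a part near the horizon, a distant part and a remainder. Near the horizon its leading term is
\begin{equation}
\label{P0}
P^0_s(U,y)=\Theta(-U)\int d\mu\;c(\mu,y)\,e^{i\mu s}(-U)^{i\tilde\mu}\,,\qquad
c=\frac{\rho\,{\mathcal T}\,S_{\ell m}e^{im\varphi_+}}{\sqrt{8\pi^2\mu(r_+^2+a^2)}}\,.
\end{equation}
Integration by parts in $\mu$ shows that $P^0_s$ and all its derivatives with respect to $u$ and $y$ are $\eps(u-s)$. In the same way $Y_s-P_s^0$ and its derivatives with respect to $u,v,y$ are $|U|\eps(u-s)$ near the horizon. On compact intervals of $r>r_+$ the packet $Y_s$ and its derivatives are $\eps(t-s)$.

Fix a small $\delta>0$. Let $\chi(U)$ be a smooth cutoff equal to one near $U=0$ and supported in $|U|\le\delta/2$. Let $\chi_\infty(r)$ be a smooth cutoff equal to one at large $r$ and supported in $r\ge r_2$. Here $r_2$ is so large that no causal curve starting at $r=r_0$, $t\ge t_0$ reaches $r_2$ by the time $t=0$. Then
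\begin{equation}
\label{split}
Y_s=P_s+Z_s+Y_s'\,,\qquad P_s=\chi P_s^0\,,\qquad Z_s=\chi_\infty Y_s\,.
\end{equation}
The data of $Y'_s$ on $\Sigma$ have a fixed compact support. Near the horizon the first derivatives of $Y'_s$ in regular coordinates are $\eps(u-s)$, while $dU=e^{-u}du$. Therefore the $H^1\times L^2$ norm of these data is $\eps(s)$, and
\begin{equation}
\label{rem}
\|(Y'_s,\Phi)_\Sigma\|_\sigma=\eps(s)\,,\qquad\sigma=0,\pm\tfrac12\,.
\end{equation}

Consider next the distant part $X_s=(Z_s,\Phi)_{t=0}$. By the choice of $r_2$ this operator is the same as in the eternally stationary spacetime, so we may work in the latter. Integration by parts in $\mu$ bounds the data of $Z_s$ by $C_N(1+|s|)^Nr^{-N}$. Hence $\|X_s\|_{\pm1/2}$ grow at most polynomially in $|s|$.

Since $Z_s$ depends on $t$ and $s$ only through $t-s$, we have $e^{iHx}X_se^{-iHx}=(Z_{s+x},\Phi)_{t=x}$. By Stokes' theorem this differs from $X_{s+x}$ by the integral of $\pm i\Phi\,\overline{\Box Z_{s+x}}$ over the slab between $t=0$ and $t=x$. The function $\Box Z_{s+x}=[\Box,\chi_\infty]Y_{s+x}$ is supported in a fixed interval of $r$ and is $\eps(s+x-t)$. Dividing the slab into layers of unit thickness and using the invariance of $\|\cdot\|$ under time translations, we obtain
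\begin{equation}
\label{cov}
e^{iHx}X_se^{-iHx}=X_{s+x}+\eps(s)\,,\qquad |x|\le s/2\,.
\end{equation}
Take a real $\eta\in C_c^\infty(0,\infty)$ equal to one on the support of $\rho$, and let $\check\eta(x)=\int\eta(\mu)e^{i\mu x}d\mu/2\pi$. As a function of $s$, the operator $X_s$ is a superposition of $e^{-i\mu s}$ with $\mu$ in the support of $\rho$. Thus $X_s=\int\check\eta(x)X_{s+x}dx$. The region $|x|>s/2$ contributes only $\eps(s)$ to this integral, so (\ref{cov}) gives
\begin{equation}
\label{far}
X_s=\int\check\eta(x)\,e^{iHx}X_se^{-iHx}dx+\eps(s)=\hat a(F_s)+\eps(s)\,.
\end{equation}
Indeed, this average multiplies the annihilation part of $X_s$ by $\eta(\omega)$ and the creation part by $\eta(-\omega)=0$. This defines $F_s$ and $\gamma_0$.

We turn to the part near the horizon. For a function $P(U,y)$ supported in $|U|<\delta$ write $X[P]=(P,\Phi)_\Sigma$. The energy estimates give
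\begin{equation}
\|X[P]\|_{1/2}\le C\|P\|_{H^1}\,,\qquad \|X[P]\|_{-1/2}\le C\big(\|P\|_{L^2}+\|\partial_yP\|_{L^2}\big)\,.
\end{equation}
For the second inequality one moves $\partial_U$ from $P$ onto $w$ in (\ref{dual}). Using a smooth partition of unity in $u$, write $P_s=\sum_jP_{s,j}$ with $P_{s,j}$ supported in $|u-j|<1$. This piece has amplitude $\eps(j-s)$ and varies on the scale $e^{-j}$ in $U$. Hence $\|X[P_{s,j}]\|_{\pm1/2}=e^{\pm j/2}\eps(j-s)$, and (\ref{elem}) yields
\begin{equation}
\label{dyad}
\begin{aligned}
\|\Pi_\gamma X[P_s]\|&\le\sum_j\min\big(1,e^{(\gamma-j)/2}\big)\eps(j-s)=\eps(s-\gamma)\,,&&\gamma\le s\,,\\
\|(1-\Pi_\gamma)X[P_s]\|&\le\sum_j\min\big(1,e^{(j-\gamma)/2}\big)\eps(j-s)=\eps(\gamma-s)\,,&&\gamma\ge s\,.
\end{aligned}
\end{equation}
In particular the series for $X[P_s]$ converges and is bounded for all real $s$, so $\|b_s\|$ is polynomially bounded.

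Eq.~(\ref{Pb}) now follows from (\ref{rem}), (\ref{far}) and (\ref{dyad}). To obtain (\ref{Pc}), note that $\|b_s-X[P_s]\|_{1/2}\le C(1+s)^p$ for some $p$. By (\ref{elem}) the part of this difference above the frequency $e^\gamma$ is at most $Ce^{-(\gamma-s)/2}$.

It remains to prove (\ref{Pa}). Let $\tn P$ be the sum of the $L^2(dU\,dS)$ norms of $(U\partial_U)^iP$, $i\le2$, and of their angular derivatives up to a sufficiently high fixed order. We claim that for smooth $P$ supported in $|U|\le\delta/2$
\begin{equation}
\label{claim}
\|X[P]\ket0\|=Q(P)^{1/2}+O(\tn P)\,,\qquad
Q(P)=\frac1\pi\int dS\int_0^\infty\lambda\,|\hat P(\lambda,y)|^2d\lambda\,,
\end{equation}
where $\hat P=\int Pe^{-i\lambda U}dU$. Three facts are needed.

The first is that $\Box P$ contains $\partial_U$ only in the combination $D=U\partial_U$. On functions of $U$ and $y$ we have $\partial_{r_*}=D$ and $\partial_t=-D-\Omega\partial_\varphi$. The only terms of $(r^2+a^2\cos^2\theta)\Box$ which could be singular at the horizon are therefore
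\begin{equation}
\frac1\Delta\Big\{(r^2+a^2)^2D^2+2r\Delta D-\big[(r^2+a^2)D+\Omega(r^2-r_+^2)\partial_\varphi\big]^2\Big\}\,,
\end{equation}
where the functions of $r$ stand to the left of the derivatives. The terms with $D^2$ cancel and the rest is divisible by $\Delta$. Thus the $L^2$ norm of $\Box P$ in the layer $0\le\tau\le1$ is $O(\tn P)$.

The second fact is that
\begin{equation}
\label{KG}
[X[P],X[P]^\dagger]=(P,P)_\Sigma=2\,{\rm Re}\int i\bar P\,\partial_UP\,dU\,dS+O(\tn P^2)\,.
\end{equation}
This holds because $dU$ is null on the horizon, which gives $(\nabla_nU)\,d\Sigma=(1+O(U))\,dU\,dS$.

The third fact is the microlocal spectrum condition for the ground state \cite{Rad,SVW}. The vector-valued distribution $\Phi(x)\ket0$ solves the wave equation and, before the collapse, contains only the exponentials $e^{i\omega t}$ with $\omega>0$. By propagation of singularities its wave front set consists everywhere of null covectors which are positive on future timelike vectors. For small $\delta$ the covector $-dU$ is negative on $n$ throughout the region $|U|\le\delta$, $0\le\tau\le1$. So for smooth $F$ supported there and some fixed $k$,
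\begin{equation}
\label{WF}
\Big\|\int\Phi\,F\,e^{i\lambda U}d{\rm vol}\,\ket0\Big\|\le C(1+\lambda)^{-3}\|F\|_{C^k}\,,\qquad\lambda\ge0\,.
\end{equation}

Now write $P=P^++P^-$, where $P^\pm$ consists of the waves $e^{\mp i\lambda U}$ with $\lambda>0$. These projections commute with $D$ and with the angular derivatives, so $\tn{P^\pm}\le\tn P$. Let $\chi_1(U)$ be a smooth cutoff equal to one for $|U|\le\delta/2$ and supported in $|U|<\delta$. Then $X[P]=X^++X^-$ with $X^\pm=X[\chi_1P^\pm]$.

Let $\zeta(\tau)$ be smooth, equal to one near $\tau=0$ and zero for $\tau\ge1$. By Stokes' theorem $X^+$ is, up to a phase, the integral over $\tau>0$ of $\Phi$ times the complex conjugate of
\begin{equation}
[\Box,\zeta](\chi_1P^+)+\zeta\,\Box(\chi_1P^+)\,.
\end{equation}
The second term gives an operator of norm $O(\tn P)$ by the first fact. The conjugate of the first term is a superposition of the functions in (\ref{WF}), with amplitudes bounded by $C(1+\lambda)\|\hat P(-\lambda,\cdot)\|_{C^{k+1}}$. The Cauchy--Schwarz inequality in $\lambda$ and the Sobolev inequality on the sphere then give $\|X^+\ket0\|=O(\tn P)$. In the same way $\|(X^-)^\dagger\ket0\|=O(\tn P)$. By (\ref{KG}),
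\begin{equation}
\|X^-\ket0\|^2=\|(X^-)^\dagger\ket0\|^2-[X^-,(X^-)^\dagger]=Q(P)+O(\tn P^2)\,.
\end{equation}
The cutoff $\chi_1$ could be dropped in the last step because $|\partial_UP^-|\le2|DP^-|/\delta$ wherever $\chi_1\neq1$. This proves (\ref{claim}).

Since $Q(P)\le C\|P\|_{L^2}\|\partial_UP\|_{L^2}$, we have $Q(P_{s,j})^{1/2}=\eps(j-s)$. So (\ref{claim}) passes from the partial sums of $\sum_jP_{s,j}$ to $P_s$ itself, for which $\tn{P_s}=\eps(s)$. The same estimate for the pieces of $(1-\chi)P_s^0$ shows that $Q(P_s)^{1/2}=Q(P_s^0)^{1/2}+\eps(s)$. The last quantity is given by Hawking's integral \cite{Haw}: for $\lambda>0$,
\begin{equation}
\lambda\hat P^0_s(\lambda,y)=i\int d\mu\;c(\mu,y)\,e^{i\mu s}\,\Gamma(1+i\tilde\mu)\,e^{-\pi\tilde\mu/2}\lambda^{-i\tilde\mu}\,.
\end{equation}
Plancherel's formula in $\ln\lambda$ and the identity $|\Gamma(1+i\tilde\mu)|^2e^{-\pi\tilde\mu}=2\pi\tilde\mu/(e^{2\pi\tilde\mu}-1)$ yield
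\begin{equation}
Q(P_s^0)=\int\frac{d\mu}{2\pi}\,\rho^2\,\frac{\tilde\mu|{\mathcal T}|^2}{\mu\,(e^{2\pi\tilde\mu}-1)}=R_H\,.
\end{equation}
This is valid for both signs of $\tilde\mu$ and is regular at $\tilde\mu=0$. Together with (\ref{rem}) and (\ref{far}) it proves (\ref{Pa}), and completes the proof of the statements made at the start of this section.

\section{The second quantization approach}

We begin with the lower bound (\ref{lower}). One cannot obtain it by expanding $b_s^\dagger b_s$ and discarding the remainders of section 3. The remainders are only known to decay faster than powers of $s$, whereas the state may contain $e^{u_E}$ or more particles of low frequency. We therefore use a commutator, which does not depend on the state at all.

Consider one channel and write $R=\ev{b_s^\dagger b_s}$. Let $B'$ be the part of $B_s$ with frequencies $\omega>e^\gamma$, and let $C_s=\hat a(B'/\|B'\|)$. (If $B'=0$, the inequality (\ref{unc}) below is trivial.) Then
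\begin{equation}
[C_s,b_s]=\|B'\|\,,\qquad \ev{C_s^\dagger C_s}\le Ee^{-\gamma}\equiv x^2\,,
\end{equation}
because each particle counted by $C_s^\dagger C_s$ has energy above $e^\gamma$. The Cauchy--Schwarz inequality gives\footnote{If $R$ is infinite there is nothing to prove. Otherwise the Hermitian and anti-Hermitian parts of $b_s$ and $C_s$ have finite second moments. The commutation relation then holds in the sense of quadratic forms, by differentiation of the Weyl relations.}
\begin{equation}
\|B'\|\le|\ev{C_sb_s}|+|\ev{b_sC_s}|\le\sqrt{1+x^2}\,\sqrt R+x\sqrt{R+q}\,.
\end{equation}
Hence, for every state and every $\gamma$,
\begin{equation}
\label{unc}
\sqrt R\ge\frac{\|B'\|-x\sqrt q}{1+2x}\,.
\end{equation}
For $s\ge u_E$ choose $\gamma=(s+u_E)/2$. Then $x^2\le e^{-(s-u_E)/2}$. The operator $\hat a(F_s)$ in (\ref{Pb}) has no creation part, so (\ref{Pa}) and (\ref{Pb}) give $\|B'\|=R_H^{1/2}+\eps(s-u_E)$. Substitution into (\ref{unc}) and summation over the channels proves (\ref{lower}).

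For a Schwarzschild hole the same conclusion applies to the energy flux itself, although the latter is not a positive operator. Use real spherical harmonics, and let $\phi(u)$ be the radiation field of one multipole at future null infinity. Let $g$ be real and even, with $\int g^2du=1$ and with a smooth Fourier transform $\hat g$ supported in $(-\nu_0,\nu_0)$. We use the identity of Fewster and Eveson \cite{FE},
\begin{equation}
{\mathcal F}(s)\equiv\int g(u-s)^2\ev{:\!(\partial_u\phi)^2\!:}\,du=\frac1\pi\int_0^\infty\big(\ev{J_\nu^\dagger J_\nu}-\ev{J_\nu^\dagger J_\nu}_{\rm out}\big)d\nu\,,
\end{equation}
where $J_\nu=\int g(u-s)e^{i\nu u}\partial_u\phi\,du$ and the subtraction refers to the outgoing vacuum. The subtracted term equals $\int_0^\infty\nu^2\hat g(\nu)^2d\nu/8\pi^2\le\nu_0^2/8\pi$.

The first term is nonnegative. For $\nu>\nu_0$ the operator $J_\nu$ is, up to a phase, the amplitude (\ref{bs}) with $\rho=(\mu/2)^{1/2}\hat g(\nu-\mu)$. Apply (\ref{lower}) for each $\nu$ and then Fatou's lemma. Along any sequence of states and times with $s-u_E\to\infty$ we get
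\begin{equation}
\liminf{\mathcal F}(s)\ge\int_{2\nu_0}^\infty\frac{d\mu}{2\pi}\,\frac{\mu\,(1-|{\mathcal R}|^2)}{e^{2\pi\mu}-1}-\frac{\nu_0^2}{8\pi}\,.
\end{equation}
For a long averaging time, $\nu_0\to0$, the right hand side tends to the full Hawking luminosity of this multipole.

Let us now construct the state (\ref{upper}). The idea is to exchange the modes which the detector would see during $0\le s\le T$ with the modes of an auxiliary field in its vacuum, using only initial frequencies below $e^T$. The auxiliary field serves only to define a density matrix for $\Phi$.

In each channel let $\beta_s$ be the amplitude (\ref{bs}) with $\rho$ replaced by the function $\eta$ of section 3. The results of that section apply to $\beta_s$ as well. Choose $\gamma_0$ large enough for both amplitudes and for all channels, and take $T\ge\gamma_0$. Since $\eta\rho=\rho$,
\begin{equation}
\label{repro}
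[b_s,\beta_{s'}^\dagger]=k_s(s')\,,\qquad[b_s,\beta_{s'}]=0\,,\qquad b_s=\int_{-\infty}^\infty k_s(s')\beta_{s'}\,ds'\,,
\end{equation}
where $k_s(s')=\int\rho(\mu)e^{-i\mu(s-s')}d\mu/2\pi=\eps(s-s')$. Operators of different channels commute.

For $s,s'\ge0$ the creation parts of $\beta_s$ and $\beta_{s'}$ have scalar product $\eps(s-s')$. To see this, split the product at $\gamma=(s+s')/2$ and use (\ref{Pb}) and (\ref{Pc}). Because $[\beta_s,\beta_{s'}^\dagger]=\eps(s-s')$, the same holds for the annihilation parts. Schur's test now gives, uniformly in $T$,
\begin{equation}
\label{bessel}
\Big\|\int_0^Tf(s)\beta_s\,ds\Big\|\le C\|f\|_{L^2}\,,\qquad
\int_0^T\big(|[X,\beta_s^\dagger]|^2+|[X,\beta_s]|^2\big)ds\le C\|X\|^2\,.
\end{equation}
The second inequality follows from the first by duality.

For each channel introduce auxiliary operators $\xi_s$ with $[\xi_s,\xi_{s'}^\dagger]=\delta(s-s')$, and write $\xi(f)=\int f(s)\xi_s\,ds$. The norm $\|\cdot\|$ extends to them with $\|\xi(f)\|=\|f\|_{L^2}$. Put $\tilde\beta_s=\Pi_T\beta_s$ and
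\begin{equation}
W=e^G\,,\qquad G=\frac\pi2\sum_{\ell,m}\int_0^T\big(\tilde\beta_s^\dagger\xi_s-\xi_s^\dagger\tilde\beta_s\big)ds\,.
\end{equation}
The generator is anti-Hermitian and quadratic, with Hilbert--Schmidt kernels, so $W$ is unitary. Apply $W$ to the product of $\ket0$ and the auxiliary vacuum, and trace out the auxiliary field. The resulting Gaussian density matrix is our initial state.

For a linear operator $X$ we have $W^\dagger XW=e^{\mathcal D}X$, where ${\mathcal D}X=[X,G]$. If $X$ belongs to the field $\Phi$, then
\begin{equation}
\label{D}
{\mathcal D}X=\frac\pi2\sum_{\ell,m}\int_0^T\big([X,\tilde\beta_s^\dagger]\,\xi_s-[X,\tilde\beta_s]\,\xi_s^\dagger\big)ds\,,\qquad
{\mathcal D}\xi(f)=-\frac\pi2\int_0^Tf(s)\tilde\beta_s\,ds\,.
\end{equation}
The projection $\Pi_T$ can be moved from one entry of a commutator to the other. So (\ref{bessel}) shows that the norm of ${\mathcal D}$ is bounded independently of $T$.

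Suppose first that $0\le s\le T$. By (\ref{Pc}), $\Pi_Tb_s=b_s+\eps(T-s)$. The tails of $k_s$ outside $[0,T]$ contribute $\eps(s)+\eps(T-s)$, both to $\xi(k_s)$ and to the last integral in (\ref{repro}). Here we use that $\|\beta_{s'}\|$ is bounded for $s'\geq 0$ and polynomially bounded for $s'<0$. Thus (\ref{repro}), (\ref{bessel}) and (\ref{D}) give
\begin{equation}
{\mathcal D}b_s=\frac\pi2\,\xi(k_s)\,,\qquad {\mathcal D}\xi(k_s)=-\frac\pi2\,b_s\,,
\end{equation}
up to errors $\eps(s)+\eps(T-s)$. Consequently $X(\vartheta)=b_s\cos(\pi\vartheta/2)+\xi(k_s)\sin(\pi\vartheta/2)$ solves $dX/d\vartheta={\mathcal D}X$ with the same accuracy. Duhamel's formula on $0\le\vartheta\le1$ yields $W^\dagger b_sW=\xi(k_s)+\eps(s)+\eps(T-s)$. Since $\xi(k_s)$ annihilates the vacuum,
\begin{equation}
\label{dark}
R(s)=\eps(s)+\eps(T-s)\,,\qquad0\le s\le T\,.
\end{equation}

Suppose next that $s\ge T$, and let $0\le s'\le T$. By (\ref{repro}) the commutators $[b_s,\tilde\beta_{s'}^\dagger]$ and $[b_s,\tilde\beta_{s'}]$ differ from $k_s(s')$ and from zero, respectively, by commutators of $b_s$ with $(1-\Pi_T)\beta_{s'}$ or its adjoint. With $\gamma=(s+T)/2$ these are bounded by
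\begin{equation}
\|(\Pi_\gamma-\Pi_T)b_s\|\,\|(1-\Pi_T)\beta_{s'}\|+\|b_s\|\,\|(1-\Pi_\gamma)\beta_{s'}\|=\eps(s-T)\,\eps(T-s')\,.
\end{equation}
We have used (\ref{Pb}), (\ref{Pc}) and $T\ge\gamma_0$. The kernel $k_s(s')$ obeys the same bound. Hence ${\mathcal D}b_s=\eps(s-T)$, so that $W^\dagger b_sW=b_s+\eps(s-T)$. By (\ref{Pa}),
\begin{equation}
\label{bright}
R(s)=R_H+\eps(s-T)\,,\qquad s\ge T\,.
\end{equation}

It remains to estimate the energy. The modes with $\omega>e^T$ stay in the vacuum. Let $h_i$ be an orthonormal basis of the remaining one-particle states, and put $X_i=\hat a(\omega^{1/2}h_i)$. These operators annihilate the vacuum, and $\|(e^{\mathcal D}-1)X_i\|\le e^{\|{\mathcal D}\|}\|{\mathcal D}X_i\|$. Therefore (\ref{D}) and Parseval's identity give
\begin{equation}
\ev H=\sum_i\ev{X_i^\dagger X_i}\le C\sum_i\|{\mathcal D}X_i\|^2=C\,\frac{\pi^2}{4}\sum_{\ell,m}\int_0^T\|\Pi_T\beta_s\|_{1/2}^2\,ds\,.
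\end{equation}
Divide the frequencies above $e^s$ into the intervals $(e^{s+j},e^{s+j+1}]$ and use (\ref{Pc}). This gives
\begin{equation}
\|\Pi_T\beta_s\|^2_{1/2}\le C\sum_{0\le j\le T-s}\frac{e^{s+j}}{(1+j)^2}\le\frac{C'e^T}{(1+T-s)^2}\,.
\end{equation}
Hence $\ev H\le C_0e^T$, with $C_0$ independent of $T$.

If $E\ge C_0e^{\gamma_0}$, take $T=\ln(E/C_0)$. Then $|T-u_E|$ is bounded independently of $E$, and (\ref{dark}) and (\ref{bright}) give (\ref{upper}). For smaller $E$ the time $u_E$ is bounded, and by (\ref{Pa}) the ground state itself satisfies (\ref{upper}). This completes the proof of (\ref{upper}) and hence of (\ref{main}).

One may ask, finally, why the two arguments of \cite{Bel} do not obstruct this result. The first was the absence of a suitable tunneling geodesic. No such trajectory enters the derivation above, which rests on the wave equation and the commutation relations.

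The second was that the traditional expansion in left and right modes omits a boost mode concentrated on the last ray, and thereby replaces the vacuum by a singular state.\footnote{The corresponding objection to the Unruh effect was answered by Fulling and Unruh \cite{FU}.} But the passage from plane waves to boost modes is a Fourier transformation in $\ln\omega$, and the removal of one spectral point changes no square integrable wave function. In any case we have not used that expansion. The initial state was specified directly in the Fock space of the stationary body. Its ground state is invariant under time translations and so does not single out the last ray. This state radiates by (\ref{Pa}), and by (\ref{lower}) so does every other state of finite energy.

\end{document}
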